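\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\Whp}{\textbf{Whp}}
\newcommand{\defn}[1]{{\bfseries #1}}

\title{A short proof of Hamiltonicity at the hitting time\\ on a restricted budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A player called Builder watches the random graph process
  and may purchase each edge only at the moment it appears.
  Frieze, Krivelevich and Michaeli proved that, with high probability,
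  $O(n)$ purchases let him own a Hamilton cycle
  as soon as the process reaches minimum degree $2$.
  We give a short proof of this theorem,
  for their strategy and with an explicit constant.
  The proof consists of P\'osa's rotation argument and three union bounds.
  Its main observation is that the strategy builds the same graph
  when the edges it rejected are erased from its input.
\end{abstract}

\section{Introduction}
\subsection{The model}
Let $e_1,e_2,\dots$ be the edges of the complete graph on $V=[n]$,
listed in a uniformly random order,
and let $G_t$ be the graph on $V$ with edges $e_1,\dots,e_t$.
Write $\tau_2$ for the first time at which $G_t$ has minimum degree $2$.
No Hamilton cycle can exist before then.
By a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS85} and of Bollob\'as~\cite{Bol84},
$G_{\tau_2}$ does contain one with high probability
(\whp{}, meaning with probability $1-o(1)$ as $n\to\infty$).

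The graph $G_{\tau_2}$ typically has about $\frac12 n\log n$ edges, far more than a cycle needs.
Frieze, Krivelevich and Michaeli~\cite{FKM25} studied
how many of them can be discarded \emph{online}.
In their model a player, \defn{Builder}, is offered $e_1,e_2,\dots$ in turn,
and either purchases or permanently rejects each edge before seeing the next.
The edges purchased up to time $t$ form a graph $B_t$ on $V$.
A \defn{$(t,b)$-strategy} is a rule for making these decisions up to time $t$
that never purchases more than $b$ edges.

\subsection{Our results}
We give a new proof of the hitting time theorem of~\cite{FKM25}, which is Theorem~1.3 there.

\begin{theorem}[Hamiltonicity at the hitting time]\label{thm:main}
  For some absolute constant $C$,
  Builder has a $(\tau_2,Cn)$-strategy under which $B_{\tau_2}$ is \whp{} Hamiltonian.
  One may take $C=2\cdot10^5$.
\end{theorem}

The strategy is the one used in~\cite{FKM25}, and we call it the \defn{$k$-rule}:
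purchase the offered edge exactly when one of its endpoints
has degree less than $k$ in the graph purchased so far.
Let $\cO_k^t$ be the graph that the $k$-rule purchases from $e_1,\dots,e_t$,
and put $\cO_{k,2}=\cO_k^{\tau_2}$.
If the rule is never stopped, it produces the
\defn{random $k$-nearest neighbour graph} $\cO_k$ (see~\cite{CF95}).
We prove the following stronger statement,
which is Theorem~3.5 of~\cite{FKM25} with an explicit constant.

\begin{theorem}[Nearest neighbour graphs]\label{thm:ok}
  If $k\ge2\cdot10^5$, then \whp{} $\cO_{k,2}$ has a Hamilton cycle.
\end{theorem}

Since $\cO_{k,2}$ is a subgraph of both $\cO_k$ and $G_{\tau_2}$,
this includes the Hamiltonicity of $\cO_k$ for large $k$ (\cite[Theorem~3.4]{FKM25})
and the classical hitting time theorem.
Neither is used in the proof.
The only result on random graphs that we quote
is the Erd\H{o}s--R\'enyi estimate $\tau_2\sim\frac12n\log n$.
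The theorems of~\cite{FKM25} on other graph properties are not treated here.

\subsection{Tools and techniques}
As in~\cite{FKM25}, we show that $\cO_{\ell,2}$ is an expander
for a constant $\ell$ much smaller than $k$,
and then look for boosters among the other edges of $\cO_{k,2}$.
Both steps become shorter.

\paragraph{Expansion}
The proof in~\cite{FKM25} treats small sets through a comparison with the random $k$-out graph.
It treats large sets separately, by showing that
$\cO_k^t$ is very likely to meet any fixed quadratic set of pairs.
We replace both arguments by one inequality:
for $Y\subseteq S$, the first $\ell$ edges at each vertex of $Y$ all lie inside $S$
with probability at most $(|S|/n)^{\ell|Y|/2}$.
One union bound then covers sets of every size.

\paragraph{Boosters}
The expander is not complete until time $\tau_2$, when no edges remain to be sprinkled.
The boosters must therefore come from earlier edges,
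which also influence the expander.
In~\cite{FKM25} this dependence is handled by a staged exposure with three colours of edges.
That argument locates a set of $0.99n$ vertices whose degrees reach $\ell$ early,
hides the later edges inside this set while recording their arrival times,
determines their conditional distribution,
and adds boosters one at a time using Chernoff bounds.

We need none of these steps.
The $\ell$-rule is unaffected by the edges it rejects.
Hence, once the edges arriving after time $t_0=10^4n$ are known,
the expander can be recovered from at most $\ell n$ of the first $t_0$ edges,
and a longest path costs at most $n$ more.
We guess the arrival times of these few edges.
For a fixed guess, the other early edges are still uniformly random,
and the chance that the $k$-rule purchases no booster among them
is small enough for a union bound over all guesses.

\subsection{Related work}
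Rotations are due to P\'osa~\cite{Pos76}.
Our treatment of them, and of vertices of low degree, is the standard one;
see Krivelevich's survey~\cite{Kri16}.
The strategy, the use of two parameters $\ell<k$,
and the count of the pairs that the $k$-rule would reject are taken from~\cite{FKM25}.

Finding boosters by a union bound over sparse subgraphs is also a known method;
see Lee and Sudakov~\cite{LS12} and~\cite{Kri16}.
It is related to the older colouring argument of Fenner and Frieze~\cite{FF83}.
Closest to our use of it is the work of Frieze, Krivelevich, Michaeli and Peled~\cite{FKMP18}
on traces of random walks,
where the union bound runs over the times at which the edges of the subgraph appear.
The usual form of the method does not suit a linear budget:
$G_{\tau_2}$ has $e^{\Theta(n\log\log n)}$ subgraphs with $\ell n$ edges,
whereas $O(n)$ random edges give a failure probability of only $e^{-O(n)}$.
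What we add is that the late edges need not be guessed, since replaying the rule selects them.
The same principle underlies the sample compression bound
of Littlestone and Warmuth~\cite{LW86} in learning theory.

Anastos~\cite{Ana22} showed that a budget of $(1+o(1))n$ suffices
if Builder may continue until time $(1+o(1))\tau_2$,
and that $C$ in Theorem~\ref{thm:main} cannot be arbitrarily close to $1$.
His construction does not give Theorem~\ref{thm:main}, as it runs past the hitting time.

\subsection{Paper organisation and notation}
Section~\ref{sec:prelim} proves two standard lemmas, to keep the paper self-contained.
Section~\ref{sec:ok} establishes expansion,
and Section~\ref{sec:ham} proves Theorems~\ref{thm:main} and~\ref{thm:ok}.
Section~\ref{sec:conclude} has some closing remarks.

Logarithms are natural and $n$ is assumed to be large.
For a graph $H$ on $V$ and $U\subseteq V$, we write $N_H[U]$ for the \emph{closed} neighbourhood
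of $U$, that is, $U$ together with all neighbours of its vertices.

\section{Preliminaries}\label{sec:prelim}
\subsection{The random graph process}
Erd\H{o}s and R\'enyi~\cite{ER61} proved that \whp{}
\begin{equation}\label{eq:tau}
  \tau_2=\left(\tfrac12+o(1)\right)n\log n.
\end{equation}
At that time the vertices of bounded degree are well separated.

\begin{lemma}\label{lem:far}
  Fix $\ell$.
  \Whp{}, any two vertices of degree less than $\ell$ in $G_{\tau_2}$
  are at distance at least $5$ in $G_{\tau_2}$.
\end{lemma}

\begin{proof}
  Generate the order of the edges by sorting independent uniform labels in $[0,1]$,
  and let $G(p)$ consist of the edges with label at most $p$.
  Put $p_1=\frac{2\log n}{3n}$ and $p_2=\frac{2\log n}{n}$.
  By Chebyshev's inequality, \whp{} $G(p_1)$ and $G(p_2)$ have
  $(\frac13+o(1))n\log n$ and $(1+o(1))n\log n$ edges, respectively.
  So $G(p_1)\subseteq G_{\tau_2}\subseteq G(p_2)$ \whp{}, by~\eqref{eq:tau}.

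  Given these inclusions, two vertices violating the lemma are the ends of a path
  of length $j\in\{1,2,3,4\}$ in $G(p_2)$,
  and together they send fewer than $2\ell$ edges of $G(p_1)$ to the vertices off that path.
  For a fixed path, these two events involve disjoint sets of pairs,
  and the second involves between $2n-10$ and $2n$ pairs.
  The expected number of such paths is therefore at most
  \[
    \sum_{j=1}^4 n^{j+1}p_2^{\,j}\sum_{i<2\ell}(2np_1)^i(1-p_1)^{2n-10-2\ell}
    =n^{1+o(1)}\cdot n^{-4/3+o(1)}=o(1).\qedhere
  \]
\end{proof}

\subsection{Rotations, expanders, and boosters}
Call a graph $H$ on $V$ an \defn{expander} if
\[
  |N_H[U]|\ge\min\{3|U|,\,3n/4\}\qquad\text{for every }U\subseteq V.
\]
Adding edges preserves this property.
An expander has minimum degree at least $2$.
It is also connected, since taking $U$ to be a component gives $|U|\ge3n/4$.
A \defn{booster} of $H$ is a non-edge $e$ such that $H+e$ is Hamiltonian
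or has a path longer than every path of $H$.

\begin{lemma}[P\'osa~\cite{Pos76}; see~\cite{Kri16}]\label{lem:posa}
  A non-Hamiltonian expander $H$ has at least $n^2/32$ boosters.
\end{lemma}

\begin{proof}
  If $(u_0,\dots,u_h)$ is a path and $u_iu_h$ is an edge with $i\le h-2$,
  a \emph{rotation} replaces $u_iu_{i+1}$ by $u_iu_h$,
  giving a path of the same length from $u_0$ to $u_{i+1}$.
  Let $P$ be a longest path of $H$, starting at $v$.
  Let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations.
  Since $R$ contains an end of $P$, we have $|N_P[R]|<3|R|$.

  We claim that $N_H[R]\subseteq N_P[R]$.
  Suppose that $y\notin N_P[R]$ is adjacent to $x\in R$,
  and let $Q$ be a rotated path ending at $x$.
  Then $y$ lies on $Q$, as $Q$ cannot be extended.
  Every edge deleted by a rotation has an endpoint in $R$,
  so no edge of $P$ at $y$ has been deleted,
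  and $y$ has the same neighbours on $Q$ as on $P$.
  But the successor of $y$ on $Q$ is in $R$:
  either it is $x$, or it becomes the last vertex when we rotate $Q$ using $xy$.
  This contradicts $y\notin N_P[R]$.

  Thus $|N_H[R]|<3|R|$, and expansion forces $|R|>n/4$.
  So each end $v$ of a longest path is joined by longest paths to more than $n/4$ vertices.
  Applying this again to each of those vertices,
  we find at least $\frac12(n/4)^2$ pairs that are the two ends of a longest path.
  Adding such a pair closes the path into a cycle.
  This cycle is either spanning or, by connectivity, can be opened into a longer path.
  Hence the pair is not an edge of $H$, and it is a booster.
\end{proof}

\section{\texorpdfstring{The random $k$-nearest neighbour graph}{The random k-nearest neighbour graph}}
\label{sec:ok}
The $k$-rule purchases each of the first $k$ edges at a vertex,
and after these the vertex has degree at least $k$ in the purchased graph.
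This gives the following description.

\begin{observation}\label{obs:rule}
  The $k$-rule purchases an edge if and only if
  it is among the first $k$ edges at one of its endpoints.
  Hence $\cO_k^t$ has at most $kn$ edges and increases with $k$ and with $t$.
  For $k\ge2$, it first has minimum degree $2$ at time $t=\tau_2$.
\end{observation}

From now on $\ell=84$.
Say that $Y$ is \defn{confined} to $S$ if $Y\subseteq S\subseteq V$ and,
for each $y\in Y$, the first $\ell$ edges at $y$ in the full order $e_1,e_2,\dots$ lie inside $S$.

\begin{lemma}\label{lem:confined}
  \Whp{}, $|S|\ge\min\{6|Y|,\,3n/4\}$ whenever $Y$ is confined to $S$.
\end{lemma}

\begin{proof}
  Fix $\varnothing\ne Y\subseteq S$ and let $s=|S|$.
  We first show that
  \begin{equation}\label{eq:confined}
    \pr(Y\text{ is confined to }S)\le(s/n)^{\ell|Y|/2}.
  \end{equation}
  Reveal the edges in order.
  Call a vertex of $Y$ \emph{active} while fewer than $\ell$ of its edges have appeared,
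  and call an edge \emph{relevant} if it meets an active vertex when it arrives.
  There are always at least $\ell|Y|/2$ relevant edges,
  and confinement means that all of them lie inside $S$.

  Suppose that all relevant edges so far lie inside $S$, and that $a\ge1$ vertices are active.
  Every edge that has appeared at one of these vertices was relevant.
  So all $a(n-s)$ edges from the active vertices to $V\setminus S$ are still unrevealed,
  while at most $as$ unrevealed edges at the active vertices lie inside $S$.
  The next relevant edge is uniform among the unrevealed edges at the active vertices.
  It therefore lies inside $S$ with conditional probability at most $s/n$,
  which proves~\eqref{eq:confined}.

  A pair $Y,S$ violating the lemma has $1\le s<3n/4$ and $|Y|>s/6$, so $\ell|Y|/2>7s$.
  By~\eqref{eq:confined}, such a pair exists with probability at most
  \[
    \sum_{1\le s<3n/4}\binom ns2^s\left(\frac sn\right)^{7s}
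    \le\sum_{1\le s<3n/4}\left(2e\left(\frac sn\right)^{6}\right)^s.
  \]
  The $s$th term tends to $0$ for each fixed $s$,
  and is always at most $(2e(3/4)^6)^s<0.97^s$.
  Hence the sum is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:expander}
  \Whp{}, $\cO_{\ell,2}$ is an expander.
\end{lemma}

\begin{proof}
  Write $H=\cO_{\ell,2}$ and assume the conclusions of
  Lemmas~\ref{lem:far} and~\ref{lem:confined}.
  Given $U\subseteq V$, let $X$ be the set of its vertices of degree less than $\ell$
  in $G_{\tau_2}$, and let $Y=U\setminus X$.
  The first $\ell$ edges at each vertex of $Y$ belong to $H$, so $Y$ is confined to $N_H[Y]$.
  If $|N_H[Y]|\ge3n/4$ we are done, so we may assume that $|N_H[Y]|\ge6|Y|$.

  For each $x\in X$ choose a triple consisting of $x$ and two of its neighbours in $H$.
  By Lemma~\ref{lem:far}, these triples are disjoint,
  and the closed neighbourhood of any one vertex meets at most one of them.
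  Their union $Z$ thus satisfies $|Z|=3|X|$ and $|Z\cap N_H[Y]|\le3|Y|$.
  Consequently,
  \[
    |N_H[U]|\ge|Z\cup N_H[Y]|\ge3|X|+6|Y|-3|Y|=3|U|.\qedhere
  \]
\end{proof}

\section{Hamilton cycles}\label{sec:ham}
Let $k\ge2\cdot10^5$, and put $t_0=10^4n$ and $t_1=\lfloor n\log n\rfloor$.
We show that a Hamilton cycle is \whp{} already present in
\[
  \Gamma=\cO_{\ell,2}\cup\cO_k^{t_0}.
\]

For a set $I\subseteq[t_0]$, define a graph $H_I$ as follows.
Starting from the empty graph on $V$, run the $\ell$-rule on the subsequence
\[
  (e_j:\ j\in I\ \text{ or }\ t_0<j\le t_1),
\]
stopping when the purchased graph has minimum degree $2$ or the subsequence ends.
Then add those edges $e_j$, $j\in I$, that are not yet present.
Thus $H_I$ is a function of this subsequence alone.
Let $\cE_I$ be the event that $H_I$ is a non-Hamiltonian expander
and that $\cO_k^{t_0}$ contains no booster of $H_I$.

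\begin{claim}\label{cl:replay}
  Suppose that $t_0\le\tau_2\le t_1$, that $\cO_{\ell,2}$ is an expander,
  and that $\Gamma$ is not Hamiltonian.
  Then $\cE_I$ holds for some $I\subseteq[t_0]$ with $|I|\le85n$.
\end{claim}

\begin{proof}
  Write $H=\cO_{\ell,2}$, let $P$ be a longest path of $\Gamma$, and set
  \[
    I=\{j\le t_0:\ e_j\in H\cup P\}.
  \]
  Then $|I|\le\ell n+n=85n$.
  The subsequence defining $H_I$ arises from $e_1,\dots,e_{t_1}$
  by erasing some edges that the $\ell$-rule rejected.
  A rejection leaves the purchased graph unchanged,
  and this graph determines both how the rule treats the next edge and when we stop.
  So the run on the subsequence makes the same purchases as the original run,
  and by Observation~\ref{obs:rule} it stops with the graph $H$.
  Every edge of $P$ outside $H$ arrived by time $t_0$, and so has its index in $I$.
  Therefore $H_I=H\cup P$.

  This graph is an expander because it contains $H$,
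  and it is not Hamiltonian because it lies in $\Gamma$.
  A booster of $H_I$ in $\cO_k^{t_0}$ would give $\Gamma$
  a Hamilton cycle or a path longer than $P$, and neither exists.
\end{proof}

\begin{claim}\label{cl:fixed}
  For every fixed $I\subseteq[t_0]$, we have $\pr(\cE_I)\le e^{-(t_0-|I|)/20}$.
\end{claim}

\begin{proof}
  Reveal the edges $e_j$ with $j\in I$ or $t_0<j\le t_1$.
  They determine $H_I$, and we may assume that it is a non-Hamiltonian expander.
  By Lemma~\ref{lem:posa} it has at least $n^2/32$ boosters.

  Now reveal the edges $e_j$ with $j\in[t_0]\setminus I$, in increasing order of $j$.
  Just before $e_j$ is revealed, we know $e_1,\dots,e_{j-1}$ and hence $\cO_k^{j-1}$,
  and $e_j$ is uniform among the pairs not yet revealed.
  At most $t_1$ pairs have been revealed.
  Moreover, at most $2t_0/k\le n/10$ vertices have degree at least $k$ in $\cO_k^{j-1}$,
  so the $k$-rule would reject at most $n^2/200$ pairs.
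  This leaves at least
  \[
    \frac{n^2}{32}-\frac{n^2}{200}-t_1\ge\frac{n^2}{40}
  \]
  possible values of $e_j$ that are boosters of $H_I$ and would be purchased.
  Whatever has been revealed so far, $e_j$ is one of them with probability at least $1/20$.
  For $\cE_I$ to hold, this must fail at each of the $t_0-|I|$ steps.
  Hence $\pr(\cE_I)\le(19/20)^{t_0-|I|}\le e^{-(t_0-|I|)/20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ok}]
  By~\eqref{eq:tau} and Lemma~\ref{lem:expander},
  \whp{} $t_0\le\tau_2\le t_1$ and $\cO_{\ell,2}$ is an expander.
  The number of sets $I\subseteq[t_0]$ with $|I|\le85n$ is at most
  $(10^4e/85)^{85n}\le e^{491n}$.
  Claims~\ref{cl:replay} and~\ref{cl:fixed} now give
  \[
    \pr(\Gamma\text{ is not Hamiltonian})
    \le o(1)+e^{491n}\cdot e^{-9915n/20}
    \le o(1)+e^{-4n}=o(1).
  \]
  Finally, $\Gamma\subseteq\cO_{k,2}$ whenever $t_0\le\tau_2$, by Observation~\ref{obs:rule}.
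\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Builder follows the $k$-rule with $k=2\cdot10^5$.
  He never purchases more than $kn$ edges,
  and $B_{\tau_2}=\cO_{k,2}$ is \whp{} Hamiltonian by Theorem~\ref{thm:ok}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}
The constants were chosen for ease of checking, and a smaller budget comes at no extra cost.
We proved that the subgraph $\Gamma$ of $G_{t_0}\cup\cO_{84,2}$ is \whp{} Hamiltonian.
Builder may therefore purchase all of the first $10^4n$ edges and follow the $84$-rule afterwards.
He then owns the first $84$ edges at every vertex as they arrive,
and makes at most $84n$ purchases after time $t_0$.
This gives Theorem~\ref{thm:main} with $C=10084$.

The proof does not approach the best constants.
The least $k$ for which $\cO_k$ is \whp{} Hamiltonian
is expected to be $3$ or $4$ (see~\cite{FriBib}).
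It would be interesting to determine it,
and to find the infimum of the constants $C$ for which Theorem~\ref{thm:main} holds.

\end{document}
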